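# On the Barbero-Immirzi Connections Induced by a Fixed Spin Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin connection and an SU(2)-reduction of the spin bundle define a Barbero-Immirzi (BI) connection over the whole spacetime, which extends the usual one on a space slice. We show that *every* SU(2)-connection extending the one on the slice arises in this way from one and the same spin connection. It is obtained approximately with smooth reductions and exactly with Hölder continuous ones. On a non-compact spacetime any Hölder exponent between 1/2 and 4/7 is allowed, while the result is false above 2/3. We also prove that, in any spacetime, the BI holonomies of a finite graph can be given arbitrary values by an arbitrarily small deformation of the slice containing it.

## 1. Introduction

Loop Quantum Gravity (LQG) is based on the holonomies of the BI connection, a real SU(2)-connection on a space slice; see [1], [2]. Its relation to the spacetime spin connection $\omega$ has long been debated. Samuel [3] exhibited a circle in Minkowski space whose BI holonomy is different in two slices containing it.

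Fatibene, Francaviglia and Rovelli [4] then showed that an SU(2)-reduction of the spin bundle turns $\omega$ into a global SU(2)-connection $A$ on spacetime, which restricts to the usual one on a slice. Their construction was later explained by reductive splittings in [5]. Orizzonte and Fatibene [6] proved that Lorentzian reductions always exist and classified the splittings in dimension four and higher. This is the framework in current use; see [7].

These results provide *one* spacetime extension of the spatial BI connection for each reduction. They do not say which extensions occur, nor what they remember of $\omega$. Both [5] and [6] leave open the relation between the holonomy of $A$ and that of $\omega$. The most detailed result we know on the dependence on the slice is due to Charles and Livine [8], who computed Samuel's Wilson loop on hyperboloids of any radius.

A toy model suggests what to expect. Given functions $f$ and $\phi$, set $a+ib=\lambda^{-1/2}fe^{i\lambda\phi}$. As $\lambda\to\infty$ the functions $a,b$ tend to zero, although $a\,db-b\,da=f^2d\phi$ does not change. A change of reduction adds a term of this kind to $A$, since a small loop of boosts produces a rotation. Hence a tiny, rapidly oscillating change of reduction can shift $A$ by a finite amount.

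We shall turn this remark into a complete description. For any fixed $\omega$, every smooth SU(2)-connection on the reduced bundle is the BI connection of a reduction uniformly close to the given one (Theorem 1). If the target agrees with $A$ on a slice, the reduction is left unchanged there. This holds for every real Immirzi parameter in the Lorentzian case, and for every non-selfdual one in the Euclidean case.

The exact statement has a cost: the reduction is only Hölder continuous, though regular enough for the BI connection to be defined along all smooth curves. We shall prove that some loss of regularity is unavoidable (Theorem 2). For a finite graph, instead, smooth reductions adapted to actual slices are enough (Theorem 3).

The oscillations we use go back to Nash [9], and the use of smoothing to control Hölder norms follows [10]. Inducing connections by maps is a classical problem [11], [12], to which D'Ambra [13] applied Nash's twist for circle bundles. Hölder solutions of Pfaffian constraints with exponent above 1/2 were constructed by Wenger and Young [14] and, by Nash's method, by Schikorra [15]. We claim no novelty for this mechanism. Here three coupled Pfaffian equations must be solved by a section of a curved bundle over a possibly non-compact base, and we give the proof in full.

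## 2. Notation and Barbero-Immirzi Connection

We first recall the construction of [4], [5], [6] in a form which covers both signatures.

Let $M$ be a connected 4-manifold. Let $G$ be the matrix group $\mathrm{SL}(2,\mathbb C)$ or $\mathrm{SU}(2)\times\mathrm{SU}(2)$, with SU(2) embedded as the unitary or the diagonal subgroup. We identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$, with basis $J_i$. Then $\mathfrak g=\mathfrak{su}(2)\oplus j\,\mathfrak{su}(2)$, where the bracket is $j$-bilinear, $j^2=-1$ in the Lorentzian case and $j^2=1$ in the Euclidean case.

For an Immirzi parameter $\gamma\in\mathbb R$ set
$$\pi(X+jY)=X+\gamma Y,\qquad z=j-\gamma,\qquad c=\gamma^2-j^2 .$$
The projection $\pi$ commutes with the adjoint action of SU(2), and its kernel is $z\,\mathfrak{su}(2)$. Since $z^2=-c-2\gamma z$, we have
$$\pi[zX,zY]=-c\,X\times Y. \tag{2.1}$$
The constant $c$ vanishes only in the Euclidean (anti)selfdual case $\gamma=\pm1$.

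Let $P$ be a principal $G$-bundle over $M$ and $Q\subset P$ an SU(2)-reduction, denoted by ${}^+P$ in [4]. In the Euclidean case the existence of $Q$ is an assumption, which the bundle $\hat P$ of [4] satisfies. Let $E=Q\times_{\mathrm{SU}(2)}\mathfrak{su}(2)$. A smooth connection $\omega$ on $P$ splits along $Q$ as
$$\omega=\Gamma+jK=A+zK,\qquad A=\pi(\omega)=\Gamma+\gamma K. \tag{2.2}$$
Here $K$ is an $E$-valued 1-form and $A$ is the *spacetime BI connection*. If $\omega$ is flat, (2.1) shows that the curvature of $A$ is
$$F^1=c\,K^2\wedge K^3\qquad\text{and cyclic permutations}. \tag{2.3}$$

Nothing is lost by considering only (2.2). Take any prescription for a connection on $Q$ which is a smooth function of a finite jet of $\omega$, is defined for all jets, and is covariant under local automorphisms of $Q$. Its difference from $\Gamma$ is a tensor $f$, to which the standard homogeneity argument of [16] applies.

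Indeed, translations exclude any explicit dependence on the point, and dilations give $f(t\omega,t^2\partial\omega,\dots)=tf(\omega,\partial\omega,\dots)$ for $t>0$. Differentiating at $t=0$ shows that $f$ is linear in $\omega$ and contains no derivatives. Gauge transformations equal to 1 at a point shift $\Gamma$ arbitrarily there, so $f$ depends on $K$ only. Equivariance under $\mathrm{GL}^+(4)\times \mathrm{SU}(2)$ then forces $f=\gamma K$ for a constant $\gamma$.

## 3. Changing the Reduction

A vertical gauge transformation $g$ of $P$ is a section of the bundle associated to $Q$ by conjugation on $G$. It carries $Q$ to the reduction $g(Q)$, and every equivariant embedding of $Q$ in $P$ over $M$ is of this form. The BI connection of $g(Q)$, read on $Q$, is
$$A[g]=\pi(\omega^g),\qquad \omega^g=\mathrm{Ad}_{g^{-1}}\omega+g^{-1}dg. \tag{3.1}$$
For SU(2)-valued $g$ this is a gauge transform of $A=A[1]$, which is the covariance proved in [4]. We are interested in general $g$.

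Formula (3.1) does not require $g$ to be differentiable. By Young's theorem [17], if $a,b\in C^\alpha[0,1]$ and $\alpha>1/2$, the Riemann-Stieltjes integral $\int a\,db$ exists, is continuous in $(a,b)$, and satisfies
$$\Big|\int_s^t a\,db-a(s)\big(b(t)-b(s)\big)\Big|\le C\|a\|_{C^\alpha}\|b\|_{C^\alpha}|t-s|^{2\alpha}. \tag{3.2}$$
Hence, for $g\in C^\alpha_{\rm loc}$, the form (3.1) can be integrated along any piecewise $C^1$ curve in a trivializing patch. We write $A[g]=B$ when these integrals equal those of the smooth connection $B$, for all such curves and all smooth local trivializations of $Q$. This determines $B$ uniquely.

Let us now construct the basic oscillation, assuming $c\ne0$. Embed $E$ isometrically in a trivial bundle $M\times\mathbb R^r$ and project the standard basis onto $E$. This gives sections $\zeta_1,\dots,\zeta_r$ with $\sum_k\langle Y,\zeta_k\rangle\zeta_k=Y$ and $\sum_k|\zeta_k|^2=3$. For $Y\in E$ set
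$$V(Y,t)=\sum_{k=1}^r\Big(\zeta_k\cos kt+\frac{\zeta_k\times Y}{ck}\sin kt\Big).$$
The average of $V\times\partial_tV$ over a period is $c^{-1}\sum_k\zeta_k\times(\zeta_k\times Y)=-2Y/c$. Therefore
$$\partial_tW+\frac c2\,V\times\partial_tV=-Y,\qquad W(Y,0)=0 \tag{3.3}$$
defines a function $W$ which is periodic in $t$ and polynomial in $Y$ and the $\zeta_k$.

We shall also use, for any derivative $\partial$, the expansion
$$e^{-\xi}\partial e^{\xi}=\sum_{k\ge0}\frac{(-\mathrm{ad}\,\xi)^k}{(k+1)!}\,\partial\xi=\partial\xi-\tfrac12[\xi,\partial\xi]+\dots \tag{3.4}$$

For a smooth section $Y$ and a function $\phi$, consider
$$h_\lambda=\exp\big(\lambda^{-1/2}zV(Y,\lambda\phi)+\lambda^{-1}W(Y,\lambda\phi)\big).$$
By (2.1), (3.3) and (3.4), $A[h_\lambda]\to A-Y\,d\phi$ locally uniformly as $\lambda\to\infty$. At the same time $h_\lambda\to1$ in $C^\alpha_{\rm loc}$ for every $\alpha<1/2$. Thus $g\mapsto A[g]$ has no continuous extension to exponents below 1/2, and the range $\alpha>1/2$ is the meaningful one.

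## 4. Prescribing the BI Connection

Let $N\geq4$ be such that $M$ immerses in $\mathbb R^N$. One can always take $N=7$; see [18]. A non-compact spacetime with a spin structure is parallelizable [19], and a connected non-compact parallelizable 4-manifold immerses in $\mathbb R^4$ [20]. In that case one can take $N=4$.

**Theorem 1.** *Let $c\neq0$, let $\omega$ be any smooth connection on $P$ and $B$ any smooth connection on $Q$. Let $S\subset M$ be a closed embedded hypersurface, possibly empty, on which $A$ and $B$ restrict to the same connection. Let*
$$\varepsilon>0,\qquad \frac12<\alpha<\frac N{2N-1}.$$
*Then there are smooth gauge transformations $g_n$, with $g_n=1$ on $S$ and $|g_n-1|\le\varepsilon$ on $M$, such that:*

1. *$A[g_n]\to B$ uniformly on compact sets;*
2. *$g_n$ converges in $C^\alpha_{\rm loc}$ to a limit $g$, and $A[g]=B$.*

The proof corrects the components of $A-B$ one at a time, in cyclic order, by oscillations of increasing frequency.

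### Initial data

Fix an immersion $(\phi_1,\dots,\phi_N)$ and give $M$ the induced auxiliary Riemannian metric. With $X_m=\operatorname{grad}\phi_m$, one has $|X_m|\le1$, and any 1-form decomposes as $T=\sum_mT(X_m)\,d\phi_m$. The index $m$ is always read modulo $N$.

Let $\nabla$ be the covariant derivative defined by $B$ and by this metric. Fibre norms are taken SU(2)-invariant. The brackets and $\pi$ are parallel, and
$$\omega^{gh}-B=\mathrm{Ad}_{h^{-1}}(\omega^g-B)+h^{-1}\nabla h. \tag{4.1}$$

We may assume that all components of $A-B$ vanish at the points of $S$. In a chart where $S=\{t=0\}$, the section $y=-\epsilon\sin(t/\epsilon)\,(A-B)(\partial_t)$ of $E$ satisfies $y=0$ and $\nabla y=B-A$ on $S$. Both properties survive patching by a partition of unity, and $y$ can be made as small as we like. It is then enough to replace $\omega$ by $\omega^{\exp y}$.

Set $g_0=1$ and $\Omega_{0,m}=(\omega-B)(X_m)$.

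### Inductive estimates

Choose $\kappa\in(0,\frac12)$ so small that $\beta=1-\kappa$ satisfies
$$(2N-1)(2\alpha-1)<\beta. \tag{4.2}$$
Constants $C$, including those implicit in $O(\cdot)$, depend only on $G,\gamma,N,r$. The number $R$ is large in terms of these and of $\kappa$. For $n\ge-1$ define the numbers
$$\tau_n=R^{-\beta n},\qquad \lambda_n=\lambda_0R^{(2N-1)n},\qquad s_n=\tau_{n+N+1}.$$
Given a smooth weight $\sigma>0$ on $M$, define the functions
$$\delta_n=\tau_n/\sigma,\qquad \eta_n=(\delta_n/\lambda_n)^{1/2},\qquad L_n=(\delta_n\lambda_n)^{1/2}.$$
They satisfy
$$L_{n-1}=\vartheta L_n,\qquad \eta_nL_{n-1}=\vartheta\delta_n,\qquad \vartheta=R^{-(N-1)-\kappa/2}. \tag{4.3}$$

We use the pointwise norms $\|T\|_n=|T|+\lambda_n^{-1}|\nabla T|$. They decrease with $n$ and are submultiplicative up to a constant. A field $f$ is called *slow* at step $n$ if
$$|f|\le C,\qquad |\nabla f|\le C\lambda_{n-1},\qquad |\nabla^2f|\le C\lambda_{n-1}\lambda_n.$$

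Put $u_m=\sigma\,\pi\Omega_{0,m}$ and fix any $\varepsilon_1\in(0,R^{-N}]$. In Appendix A we choose $\sigma$, $\lambda_0$ and smooth cutoffs $0\le\chi_n\le1$ with the following properties.

- **(a)** On $M$, $\|u_m\|_{-1}\le\tau_N$ and $\|\Omega_{0,m}\|_{-1}\le L_{-1}/R$.
- **(b)** $\chi_n$ vanishes near $S$ and equals 1 near the supports of the previous cutoffs. On $\operatorname{supp}(1-\chi_n)$ one has $\|u_m\|_n\le2s_n$.
- **(c)** On $\operatorname{supp}\chi_n$ one has $\eta_n\le2^{-n}\varepsilon_1$, and $\chi_n,\zeta_k,X_m$ are slow. For $|p|\le1$, $\sigma^p$ obeys the same bounds multiplied by $\sigma^p$.
- **(d)** If a section $T$ of $E$ has $\|T\|_{n-1}\le N$ on $M$, there is a smooth section $Y$ near $\operatorname{supp}\chi_n$ which, on this support, is slow and satisfies $\|T-Y\|_n\le C\lambda_{n-1}/\lambda_n$.

We shall construct smooth $g_n$ and sections $\Omega_{n,m}$ of $\operatorname{ad}P$ such that $\omega^{g_n}-B=\sum_m\Omega_{n,m}\,d\phi_m$ and, everywhere on $M$,
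$$\|\sigma\,\pi\Omega_{n,n+k}\|_{n-1}\le(N-k)\,\tau_{n+k},\qquad k=0,\dots,N-1, \tag{4.4}$$
$$\|\Omega_{n,m}\|_{n-1}\le\begin{cases}R^{\kappa}L_{n-1}& m\equiv n-1,\\ R^{-1}L_{n-1}& m\not\equiv n-1.\end{cases} \tag{4.5}$$
For $n=0$ these follow from (a).

### The inductive step

Write $\lambda,\delta,\eta,\chi$ for $\lambda_n,\delta_n,\eta_n,\chi_n$, and $\mu=\lambda_{n-1}$. By (4.4) we can apply (d) to $T=\pi\Omega_{n,n}/\delta$ and obtain $Y$. Define
$$v=\eta\chi V(Y,t),\qquad w=\eta^2\chi^2W(Y,t),\qquad \xi=zv+w,\qquad H=e^\xi.$$
Set $h_n(x)=H(x,\lambda\phi_n(x))$ and $g_{n+1}=g_nh_n$. Let $\nabla_m$ be the derivative along $X_m$ at fixed $t$. In agreement with (4.1), put
$$\Omega_{n+1,m}=\mathrm{Ad}_{H^{-1}}\Omega_{n,m}+H^{-1}\nabla_mH+\mathbf 1_{m\equiv n}\,\lambda H^{-1}\partial_tH. \tag{4.6}$$
Here and below, everything is evaluated at $t=\lambda\phi_n$ before norms are taken.

Outside $\operatorname{supp}\chi$ no step has acted, so $\Omega_{n+1,m}=\Omega_{0,m}$. There (4.4) and (4.5) at level $n+1$ follow from (a) and (b), since $2s_n\le\tau_{n+N}$ and $L_n\ge L_{-1}$.

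On $\operatorname{supp}\chi$, properties (c) and (d) give
$$\|v\|_n+\|\partial_tv\|_n\le C\eta,\qquad \|\nabla_mv\|_n\le C\eta\mu,$$
and the same bounds for $w$ with $\eta^2$ in place of $\eta$. We insert them in (3.4) and use $\pi(zv)=0$, (2.1), (3.3) and $\lambda\eta^2=\delta$. In the norm $\|\cdot\|_n$ we find
$$\begin{aligned}
\mathrm{Ad}_{H^{-1}}\Omega_{n,m}&=\Omega_{n,m}+O(\eta\|\Omega_{n,m}\|_n),\\
\pi(H^{-1}\nabla_mH)&=\nabla_mw+O(\eta^2\mu)=O(\delta\mu/\lambda),\\
\lambda\,\pi(H^{-1}\partial_tH)&=\lambda\big(\partial_tw+\tfrac c2v\times\partial_tv\big)+O(\lambda\eta^3)=-\delta\chi^2Y+O(\delta\eta).
\end{aligned}$$
Both $\mu/\lambda$ and $\eta$ are at most $R^{-N}$. Hence
$$\pi\Omega_{n+1,m}=\pi\Omega_{n,m}-\mathbf 1_{m\equiv n}\,\delta\chi^2Y+O\big(\eta\|\Omega_{n,m}\|_n+\delta R^{-N}\big), \tag{4.7}$$
$$\|\Omega_{n+1,m}\|_n\le C\big(\|\Omega_{n,m}\|_n+\eta\mu+\mathbf 1_{m\equiv n}L_n\big). \tag{4.8}$$

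Consider first $m\equiv n+k$ with $1\le k\le N-1$. By (4.3) and (4.5), the error in (4.7), multiplied by $\sigma$, has norm at most
$$C\tau_nR^{-(N-1)+\kappa/2}=CR^{-\kappa(N-3/2)}\tau_{n+N-1}\le\tau_{n+k}$$
for large $R$. Thus $\|\sigma\pi\Omega_{n+1,n+k}\|_n\le(N-k+1)\tau_{n+k}$, as required at level $n+1$.

For $m\equiv n$ the second line of (4.5) applies, so the error in (4.7) is $O(\delta R^{-N})$. The main terms give
$$\sigma\big(\pi\Omega_{n,n}-\delta\chi^2Y\big)=\tau_n\chi^2(T-Y)+(1-\chi^2)\,u_n,$$
because no earlier step has acted near $\operatorname{supp}(1-\chi)$. By (b) and (d),
$$\|\sigma\pi\Omega_{n+1,n}\|_n\le C(\tau_nR^{-N}+s_n)=C(R^{-\kappa N}+R^{-\beta})\,\tau_{n+N}\le\tau_{n+N}.$$
This completes (4.4).

Finally, for $m\not\equiv n$ the right-hand side of (4.8) is at most $C(R^\kappa\vartheta+R^{-(2N-1)})L_n\le L_n/R$, since $N\ge4$. For $m\equiv n$ it is at most $CL_n\le R^\kappa L_n$. This proves (4.5) and closes the induction.

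### Convergence

By (4.4), $|A[g_n]-B|\le N^2\tau_n/\sigma$, which proves the first claim. By (b), $g_n=1$ on $S$. Since $|h_n-1|\le C2^{-n}\varepsilon_1$, the products $g_n=h_0\cdots h_{n-1}$ stay as close to 1 as we wish when $\varepsilon_1$ is small.

We also have $|h_n-1|\le C\eta_n$ and $|\nabla h_n|\le CL_n$. On a compact patch $U$ the weight $\sigma$ is bounded below, so interpolation gives
$$\|h_n-1\|_{C^\alpha(U)}\le C_U\,\tau_n^{1/2}\lambda_n^{\alpha-1/2}.$$
By (4.2) this sequence decays geometrically. Since $C^\alpha(U)$ is a Banach algebra, $g_n$ converges in it to a $G$-valued limit $g$, and $g_n^{-1}\to g^{-1}$.

Along any curve, the integrals of $A[g_n]$ tend to that of $A[g]$ by Young's theorem, and to that of $B$ by the first claim. Hence $A[g]=B$. ∎

## 5. Regularity of the Reduction

One may ask whether the reduction in Theorem 1 could be taken smooth. For flat $\omega$ and smooth $g$, (2.3) gives $F^i\wedge F^k=0$, which is a non-trivial restriction. We shall show that it persists down to the exponent 2/3. This exponent is familiar from Hölder maps into the Heisenberg group, and the smoothing argument below is modelled on that theory; see [21], [22], [23].

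**Theorem 2.** *Let $c\ne0$ and let $\omega$ be flat. If $g\in C^\alpha_{\rm loc}$ with $\alpha>2/3$ and $A[g]=B$ is smooth, then the curvature of $B$ satisfies $F^i\wedge F^k=0$ for all $i,k$.*

*Proof.* The statement is local. After multiplying $g$ by a smooth gauge transformation we may assume $\omega=0$. We may also assume that $g$ takes values in a convex chart of $G$, with coordinates $y^a$, in which $\pi(g^{-1}dg)=\theta_a(y)\,dy^a$. Applying (3.2) on segments gives
$$\theta_a(y(x))\big(y^a(x')-y^a(x)\big)=B_\mu(x)(x'-x)^\mu+O(|x'-x|^{2\alpha}).$$

Let $g_\epsilon$ be obtained by convolving the $y^a$ with a mollifier at scale $\epsilon$. Then $g_\epsilon-g=O(\epsilon^\alpha)$ and $dg_\epsilon=O(\epsilon^{\alpha-1})$. Integrating the last display against the derivative of the mollifier yields
$$D_\epsilon:=A[g_\epsilon]-B=O(\epsilon^{2\alpha-1}).$$
The curvature of $A[g_\epsilon]$ is therefore $F_\epsilon=F+dD_\epsilon+O(\epsilon^{2\alpha-1})$. For a smooth function $b$ on $G$,
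$$b(g_\epsilon)\,dD_\epsilon=d\big(b(g_\epsilon)D_\epsilon\big)+O(\epsilon^{3\alpha-2}).$$
Since $\alpha>2/3$, it follows that $b(g_\epsilon)F_\epsilon\to b(g)F$ as distributions.

Let $Z_i$ be the left invariant vector fields of $zJ_i$. Let $f,f'$ be smooth functions on $G/\mathrm{SU}(2)$, regarded as functions on $G$. Then $d(f(g_\epsilon))=\sum_i(Z_if)(g_\epsilon)K^i_\epsilon$, and (2.3) gives
$$d(f(g_\epsilon))\wedge d(f'(g_\epsilon))\longrightarrow\Psi:=c^{-1}\sum_i(Zf\times Zf')_i(g)\,F^i. \tag{5.1}$$
Thus $\Psi$ is a closed 2-form of class $C^\alpha$. Replacing $f$ by $f^2/2$ shows that $a\Psi$ is closed too, where $a=f(g)$.

Suppose that $F^1\wedge F^1\ne0$ at $x_0$. The $Z_i$ project to a basis of the tangent space of $G/\mathrm{SU}(2)$, so we can choose $f,f'$ with $Zf=(0,1,0)$ and $Zf'=(0,0,1)$ at $g(x_0)$. Then $\Psi$ is non-degenerate near $x_0$. Denoting mollification by a subscript, we have
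$$da_\epsilon\wedge\Psi_\epsilon=d\big(a_\epsilon\Psi_\epsilon-(a\Psi)_\epsilon\big)=O(\epsilon^{2\alpha-1}).$$
The estimate holds because the bracket is unchanged when one subtracts from $a$ and $\Psi$ their values at the point considered; compare [10].

In dimension four, the wedge product with a non-degenerate 2-form is injective on 1-forms. Hence $da_\epsilon\to0$, and $a$ is constant near $x_0$. There the left-hand side of (5.1) is the differential of
$$(f(g_\epsilon)-a)\,d(f'(g_\epsilon))=O(\epsilon^{2\alpha-1}),$$
so that $\Psi=0$, a contradiction.

The same argument applies to every constant linear combination of the $F^i$, and polarization concludes the proof. ∎

For example, $B=(x^0dx^1+x^2dx^3)J_1$ is a BI connection of Minkowski space for every $\alpha\in(1/2,4/7)$ and for no $\alpha>2/3$. The same example shows that the convergence $A[g_n]\to B$ cannot be improved to $C^1$.

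The hypothesis $c\neq0$ in Theorem 1 is also necessary. When $c=0$, the map $\pi$ comes from the projection of Spin(4) onto one factor. All smooth $A[g]$ are then gauge equivalent to $A$, and their uniform limits have the same Wilson loops.

## 6. Spacetime Interpretation and Space Slices

Theorem 1 settles the question raised in [5], [6], as far as statements independent of the reduction are concerned. Any two spin connections on $P$ induce the same set of smooth BI connections through Hölder reductions, namely all connections on $Q$. Even if only smooth reductions are allowed, a functional of $A$ which is continuous for locally uniform convergence and independent of the reduction must be constant.

One may object that the reductions of Theorem 1 need not be orthogonal to any foliation, whereas Samuel's argument concerns slices. We shall now remove this objection for finite graphs, which is the case used in LQG.

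Fix a metric and let $P$ be its bundle of spin frames, so that $P/\mathrm{SU}(2)$ is the bundle of unit vectors (future timelike in the Lorentzian case). The form $\pi(\omega)$ is a connection on the SU(2)-bundle $P\to P/\mathrm{SU}(2)$; compare the observer space of [24]. The BI connection of a slice is its pull-back by the unit normal.

**Theorem 3.** *Let $c\gamma\neq0$ and let $\omega$ be any smooth spin connection. Let $S$ be a smooth embedded spacelike slice containing a finite graph, whose edges are smooth, embedded, and meet only at their endpoints. Prescribe on each edge any SU(2)-equivariant map between the fibres at its endpoints. Then there is a smooth spacelike slice $S'$ containing the graph whose BI parallel transports are exactly the prescribed maps. It can be taken arbitrarily $C^1$-close to $S$, and equal to $S$ outside arbitrarily small neighbourhoods of one interior point of each edge.*

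*Proof.* The edges can be treated separately. Near an interior point $p$ of an edge choose coordinates $(t,y^1,y^2,x)$ centred at $p$, in which $S=\{t=0\}$ and the edge is the $x$-axis. We arrange that the coordinate vectors at $p$ form an oriented orthonormal frame $e_0,\dots,e_3$.

Let $\Delta\subset\mathbb R^2$ be a small open disc centred at 0, and $\ell:\mathbb R\to\Delta$ a smooth loop supported in $(0,1)$. With a bump function $\psi$ equal to 1 near the origin, deform $S$ into
$$t=\psi(y/\epsilon^2)\;y\cdot\ell(x/\epsilon). \tag{6.1}$$
This slice contains the edge. Its slope is $O(\sup|\ell|)+O(\epsilon\sup|\dot\ell|)$, so it is spacelike and $C^1$-close to $S$ when $\Delta$, and then $\epsilon$, are small.

Let $\nu(x,a)$ be the unit normal to the span of $\partial_x$, $\partial_{y^1}+a_1\partial_t$ and $\partial_{y^2}+a_2\partial_t$ at the point $x$ of the edge. The new transport over $0\le x\le\epsilon$ is that of $\pi(\omega)$ along
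$$[0,1]\ni s\mapsto\nu(\epsilon s,\ell(s)).$$
In a gauge along the edge which is parallel for the original BI connection, this transport is an element $U_\epsilon(\ell)\in\mathrm{SU}(2)$. It is smooth in $\epsilon$, including at $\epsilon=0$. We have to solve $U_\epsilon(\ell)=U$ for a fixed $U$.

At $\epsilon=0$ the curve is a loop in the fibre $G/\mathrm{SU}(2)$ over $p$, where $\omega$ is the Maurer-Cartan form. The loop lies in the disc $\nu(0,\Delta)$ of unit vectors orthogonal to $e_3$. Over this disc we can choose frames with fixed third vector $e_3$, so that
$$\omega=\Gamma^3J_3+j(K^1J_1+K^2J_2),\qquad K^1\wedge K^2\ne0.$$
By (2.2) and (2.3), the connection $\pi(\omega)$ on the disc satisfies
$$F=c\,K^1\wedge K^2\,J_3\neq0,\qquad \nabla J_3=\gamma\,K\times J_3\ne0.$$

Its holonomy group is connected. If it were a proper subgroup of SU(2), it would lie in a circle, and $F$ would be proportional to a parallel unit section of the adjoint bundle. That section would be $\pm J_3$, which is not parallel. Hence the holonomy group is SU(2). After reparametrizing loops, this says that $U_0$ is surjective.

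Choose $\ell$ with $U_0(\ell)\ne1$. The curve $b\mapsto U_0(b\ell)$ has non-zero derivative at some $b_0\in(0,1)$. The loop $(b_0+b)\ell$ followed by the reverse of $b_0\ell$ thus has holonomy $\exp(bX+O(b^2))$ with $X\ne0$. Conjugating by suitable loops gives three such families whose generators form a basis of $\mathfrak{su}(2)$.

Concatenate these three families with a loop of holonomy $U$. We obtain a smooth family $\ell_{\mathbf b}$, with $\mathbf b$ near $0\in\mathbb R^3$, such that $\mathbf b\mapsto U_0(\ell_{\mathbf b})$ is a local diffeomorphism sending 0 to $U$. By the implicit function theorem, $U_\epsilon(\ell_{\mathbf b})=U$ has a solution $\mathbf b(\epsilon)\to0$ for all small $\epsilon$. Inserting it in (6.1) gives $S'$. ∎

Samuel's example is therefore an instance of a general fact. In any spacetime, no non-constant spin network function is independent of the slice containing its graph. This remains true for deformations which change the induced metric by an arbitrarily small amount in the uniform norm.

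The condition $\gamma\neq0$ is needed here. For $\gamma=0$ and the Levi-Civita connection, the unit tangent to a spacetime geodesic is parallel in every slice containing it.

## 7. Conclusions and Perspectives

The construction of [4] gives a spacetime extension of the spatial BI connection. We have shown that, without changing the spin connection, it gives all smooth extensions: exactly for Hölder reductions, and up to a locally uniformly small error for smooth ones. On finite graphs, arbitrary holonomies are obtained exactly from smooth slices.

This does not conflict with the equivalence between $\omega$ and the pair $(A,K)$. In our deformations the derivatives of the reduction are large, and they enter $K$. The results are kinematical and do not question the canonical theory. They do show that a reconstruction of spacetime curvature from BI holonomies requires control on the derivatives of the normal, and that uniform control on the normal itself is not enough.

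We have not determined the optimal regularity. For non-compact spacetimes the largest exponent up to which Theorem 1 holds in general lies between $4/7$ and $2/3$; for compact ones our lower bound is $7/13$. It would also be interesting to know what survives on all curves at once when the reduction must be orthogonal to a foliation.

## Appendix A. Weight, Cutoffs and Smoothing

We prove here properties (a)-(d) of Section 4. The choices are made in the order $R$, $\sigma$, $\lambda_0$.

Take a locally finite cover by relatively compact charts $U_i$, on whose closures the auxiliary metric is within a factor 2 of the Euclidean one and $E$ has an orthonormal frame. Let $\psi_i$ be a subordinate partition of unity with compact supports. Choose a continuous function $\Lambda\ge1$ whose value at $x$ bounds:

- $|\Omega_{0,m}|+|\nabla\Omega_{0,m}|$ and $(\sum_m|\pi\Omega_{0,m}|^2)^{1/2}$ at $x$;
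- the first two derivatives of $\zeta_k$ and $X_m$, and $\sum_i(|\nabla\psi_i|+|\nabla^2\psi_i|)$, at $x$;
- for each $U_i\ni x$, the suprema on $U_i$ of the connection coefficients and their first derivatives, and the inverse coordinate distance between $\operatorname{supp}\psi_i$ and $\partial U_i$.

### The weight

A sum $\sigma=\sum_i\epsilon_i\psi_i$ with small $\epsilon_i>0$ can be made, together with its first two derivatives, smaller than any given positive continuous function. Writing $u=(u_1,\dots,u_N)$, we can thus arrange
$$|\nabla\sigma|,\ |\nabla^2\sigma|\le1,\qquad \sigma\le(R\Lambda)^{-2},\qquad |u|+|\nabla u|+|\nabla^2u|\le\tau_N/\Lambda.$$
Next choose $\lambda_0$ so large that, for all $n\ge0$,
$$\lambda_{n-1}\ge\frac4{s_n^2},\qquad \frac{4\tau_n}{s_n^2\lambda_n}\le4^{-n}\varepsilon_1^2. \tag{A.1}$$
This is possible because $s_n^{-2}$ grows like $R^{2\beta n}$, while $\lambda_n$ grows like $R^{(2N-1)n}$. Since $\lambda_{-1}\ge1$ and $L_{-1}\ge\sigma^{-1/2}\ge R\Lambda$, property (a) follows.

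### The cutoffs

Fix a smooth function $0\le f_0\le1$ which equals 0 on $(-\infty,\frac14]$ and 1 on $[1,\infty)$. Set $\chi_n=f_0(|u|^2/s_n^2)$. Then $|u|\ge s_n/2$ on $\operatorname{supp}\chi_n$, and $|u|\le s_n$ on $\operatorname{supp}(1-\chi_n)$. Since $u=0$ on $S$, $s_n<s_{n-1}/2$ and $|\nabla u|/\lambda_n\le s_n$, we get (b).

On $\operatorname{supp}\chi_n$ we have
$$\Lambda\le\frac1{|u|}\le\frac2{s_n},\qquad \frac1\sigma\le\frac\Lambda{|u|}\le\frac4{s_n^2},\qquad |\nabla\chi_n|\le\frac C{s_n},\qquad |\nabla^2\chi_n|\le\frac C{s_n^2}.$$
Together with (A.1) and the bounds on the derivatives of $\sigma$, these give (c). In particular $\Lambda\le\lambda_{n-1}$ there.

### The smoothing

Let $T_i$ be the convolution of the components of $T$ in $U_i$ with a fixed mollifier at scale $1/\lambda_n$, and set $Y=\sum_i\psi_iT_i$. This is defined and smooth on the open set $\{\Lambda<\lambda_n\}$, which contains $\operatorname{supp}\chi_n$.

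In each chart containing a point of this support, the components of $T$ are bounded by $C$ and their partial derivatives by $C\lambda_{n-1}$. Hence
$$|T_i|\le C,\qquad |T_i-T|\le C\frac{\lambda_{n-1}}{\lambda_n},\qquad |\partial T_i|\le C\lambda_{n-1},\qquad |\partial^2T_i|\le C\lambda_{n-1}\lambda_n.$$
Each derivative falling on $\psi_i$, and each connection coefficient, costs at most a factor $C\Lambda\le C\lambda_{n-1}$. Since $\sum_i\psi_i=1$, property (d) follows, with a constant independent of the point, of $n$ and of $R$.

## References

[1] F. Barbero, *Real Ashtekar variables for Lorentzian signature space-times*, Phys. Rev. D **51** (1995) 5507.

[2] G. Immirzi, *Real and complex connections for canonical gravity*, Class. Quantum Grav. **14** (1997) L177.

[3] J. Samuel, *Is Barbero's Hamiltonian formulation a gauge theory of Lorentzian gravity?*, Class. Quantum Grav. **17** (2000) L141.

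[4] L. Fatibene, M. Francaviglia, C. Rovelli, *On a covariant formulation of the Barbero-Immirzi connection*, Class. Quantum Grav. **24** (2007) 3055.

[5] L. Fatibene, M. Ferraris, M. Francaviglia, *Inducing Barbero-Immirzi connections along SU(2)-reductions of bundles on spacetime*, arXiv:1011.2041.

[6] A. Orizzonte, L. Fatibene, *Barbero-Immirzi connections and how to build them*, arXiv:2010.07725.

[7] L. Fatibene, A. Orizzonte et al., *Introduction to Loop Quantum Gravity. The Holst's action and the covariant formalism*, arXiv:2401.07307.

[8] C. Charles, E. R. Livine, *Ashtekar-Barbero holonomy on the hyperboloid: Immirzi parameter as a cut-off for quantum gravity*, arXiv:1507.00851.

[9] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. **60** (1954) 383.

[10] S. Conti, C. De Lellis, L. Székelyhidi Jr., *h-principle and rigidity for $C^{1,\alpha}$ isometric embeddings*, Abel Symposia **7**, Springer, 2012, 83.

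[11] M. S. Narasimhan, S. Ramanan, *Existence of universal connections*, Amer. J. Math. **83** (1961) 563.

[12] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[13] G. D'Ambra, *Induced connections on $S^1$-bundles over Riemannian manifolds*, Trans. Amer. Math. Soc. **338** (1993) 783.

[14] S. Wenger, R. Young, *Constructing Hölder maps to Carnot groups*, arXiv:1810.02700.

[15] A. Schikorra, *Hölder maps under Pfaffian constraints*, arXiv:2607.03667.

[16] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[17] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. **67** (1936) 251.

[18] H. Whitney, *The singularities of a smooth $n$-manifold in $(2n-1)$-space*, Ann. of Math. **45** (1944) 247.

[19] R. Geroch, *Spinor structure of space-times in general relativity I*, J. Math. Phys. **9** (1968) 1739.

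[20] M. W. Hirsch, *On imbedding differentiable manifolds in Euclidean space*, Ann. of Math. **73** (1961) 566.

[21] M. Gromov, *Carnot-Carathéodory spaces seen from within*, in *Sub-Riemannian Geometry*, Birkhäuser, 1996, 79.

[22] R. Züst, *Some results on maps that factor through a tree*, Anal. Geom. Metr. Spaces **3** (2015) 73.

[23] P. Hajłasz, J. Mirra, A. Schikorra, *Hölder continuous mappings, differential forms and the Heisenberg groups*, arXiv:2503.11506.

[24] S. Gielen, D. K. Wise, *Lifting general relativity to observer space*, J. Math. Phys. **54** (2013) 052501.
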